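\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\f}{\mathbb F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tr}{\operatorname{Tr}}

\title[A short solution to a problem of Beelen, Garcia and Stichtenoth]{A short solution to a problem of Beelen, Garcia and Stichtenoth on an Artin-Schreier tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chara, Navarro and Toledano proved that the tower given by $y^2+y=x/(x^2+x+1)$ is asymptotically good over $\f_{2^s}$ exactly when $s$ is even, and that it is optimal over $\f_4$. We give a short proof of these results. The genus and the number of $\f_4$-rational places are both estimated by means of one lemma on solving the equation in Laurent series.
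\end{abstract}

\maketitle

\section{Introduction}

In their 2006 work \cite{BGS06} on the classification of recursive towers, Beelen, Garcia and Stichtenoth listed the Artin-Schreier towers over $\f_2$ given by an equation with separated variables of degree two on each side. One member of the list had not been studied before, namely the tower $\HH=\{F_i\}_{i\ge0}$ given by
\begin{equation}\label{ec1}
y^2+y=\frac{x}{x^2+x+1}.
\end{equation}
They asked over which fields $\f_{2^s}$ it is asymptotically good. Chara, Navarro and Toledano \cite{CNT16} showed that its genus satisfies $\gamma(\HH)\le4$, that its limit $\lambda(\HH)$ is zero for $s$ odd, and that $\lambda(\HH)\ge1/8$ for $s$ even. In the journal version \cite{CNT18} they proved that $\HH$ is optimal over $\f_4$. Our purpose is to obtain these results by a much shorter argument. (Numbered references and comparisons of proofs are to \cite{CNT16}; of \cite{CNT18} we have consulted only the abstract.)

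Specifically, we prove that over $\f_4$
\[
N(F_i)\ \ge\ 2^{i+1}\ \ge\ g(F_i)-1\qquad\text{for all } i\ge0,
\]
so that $\gamma(\HH)\le2$ for all $s$ and $\lambda(\HH)\ge1$ for all even $s$. In \cite{CNT16} the genus is bounded through the theory of weakly ramified extensions. The rational places are found by a separate and long induction, which follows chains of places of arbitrary length and constructs Artin-Schreier elements along them. We replace both arguments by Lemma \ref{key}, which concerns a single step of the recursion. It gives a condition on $x\in\f_4((t))$ under which both solutions $y$ of \eqref{ec1} lie in $\f_4((t))$ and satisfy the same condition. Hence, above each rational place of $F_0$, the whole tower fits into one totally ramified local extension of degree $2$ or $4$. The lemma works because the map $w\mapsto w^4+w$, unlike $w\mapsto w^2+w$, is $\f_4$-linear.

The closest antecedent of the lemma is \cite[Lemma 4.9(iii),(v)]{CNT16}, whose residue computations amount to our condition at certain zeros and poles of the generators of the tower. Local computations are also a familiar way to find the genus of a wild tower; see \cite{GV} for the related equation $y^2+y=x+1+1/x$, and \cite{BeGS}. For odd $s$ the trace argument of \cite{CNT16} is already simple, and we only condense it.

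Section \ref{preliminaries} fixes the notation and lists the textbook facts we use. Section \ref{genus} contains the lemma and the genus bound (Theorem \ref{finitegenus}). In Section \ref{splitting} we treat the splitting rate, for odd $s$ in Theorem \ref{odd} and for even $s$ in Theorem \ref{even}.

\section{Preliminaries}\label{preliminaries}

Our terminology is that of \cite{stichbook}. Let $k=\f_{2^s}$, let $\tr$ be the trace from $k$ to $\f_2$, and put
\[
h(T)=T^2+T+1,\qquad f(T)=T/h(T).
\]
The fields of $\HH$ are $F_i=k(x_0,\dots,x_i)$, where $x_0$ is transcendental over $k$ and $x_{i+1}^2+x_{i+1}=f(x_i)$. We write $g(F_i)$ for the genus, $N(F_i)$ for the number of rational places, and $e$ and $d$ for ramification indices and different exponents.

To say that $\HH$ is a \emph{tower} means that its steps are proper finite separable extensions, that $k$ is the full constant field of each $F_i$, and that $g(F_i)\to\infty$. This is checked in Lemma \ref{degree} and Theorem \ref{finitegenus}. Its \emph{genus}, \emph{splitting rate} and \emph{limit}
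\[
\gamma(\HH)=\lim_{i\to\infty}\frac{g(F_i)}{[F_i:F_0]},\qquad
\nu(\HH)=\lim_{i\to\infty}\frac{N(F_i)}{[F_i:F_0]},\qquad
\lambda(\HH)=\frac{\nu(\HH)}{\gamma(\HH)}
\]
then exist \cite[Section 7.2]{stichbook}. A tower is \emph{asymptotically good} if its limit is positive, and \emph{asymptotically bad} otherwise. It is \emph{optimal} if it attains the Drinfeld-Vl\u adu\c t bound $\lambda\le\sqrt{|k|}-1$ \cite[Theorem 7.1.3]{stichbook}. A tower with Artin-Schreier steps is \emph{weakly ramified} if $d=2(e-1)$ at every place of every extension $F_i/F_0$.

Besides Hensel's lemma, the Hurwitz formula and the Hasse-Weil bound, we use the following facts.

\begin{enumerate}[(A)]
\item Let $F(y)/F$ be a quadratic extension of function fields over $k$ with $y^2+y=u\in F$, and let $P$ be a place of $F$ which is not a pole of $u$. Then $P$ is unramified. Suppose that $P$ is rational. If $\tr(u(P))=0$, then $P$ splits into two rational places, at which $y$ takes as values the two roots of $T^2+T=u(P)$. If $\tr(u(P))=1$, no rational place lies over $P$. See \cite[Theorem 3.3.7, Proposition 3.7.8]{stichbook}.

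\item Ramification indices, residue degrees and different exponents can be computed in the completions. For finite separable extensions $K\subseteq M\subseteq L$ of local fields,
\[
d(L/K)=d(L/M)+e(L/M)\,d(M/K),
\]
and $d\ge e$ when the ramification is wild. If $L=K(t)$, where $t$ is a root of a separable Eisenstein polynomial $\varphi$, then $L/K$ is totally ramified, $t$ is a prime element of $L$, and $d(L/K)=v_L(\varphi'(t))$. See \cite[I.6, II.3, III.4, III.6]{serre}.

\item Constant field extensions preserve degrees of extensions, genera, ramification indices and different exponents, and do not decrease the number of rational places. See \cite[Section 3.6]{stichbook}.
\end{enumerate}

\begin{lem}\label{degree}
For every $i\geq 0$ we have $[F_i:F_0]=2^i$, and $k$ is the full constant field of $F_i$.
\end{lem}

\begin{proof}
By (C) it is enough to treat $k=\f_2$. Suppose that $F_i$ has rational places $P$ and $P'$ with $x_i(P)=0$ and $x_i(P')=1$, as $F_0$ does. At $P'$ the polynomial $T^2+T+f(x_i)$ reduces to $h(T)$, which has no root in $\f_2$. Hence $[F_{i+1}:F_i]=2$. By (A), the place $P$ splits into two rational places at which $x_{i+1}$ takes the values $0$ and $1$, and the induction continues. Since $F_i$ has a rational place, its full constant field is $\f_2$.
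\end{proof}

We shall use three other forms of \eqref{ec1}:
\begin{align}
h(y)&=\frac{(x+1)^2}{h(x)},\label{form1}\\
\frac1{h(y)}&=h\Big(\frac1{x+1}\Big),\label{form2}\\
\frac1y+\frac1{y+1}&=x+\frac1x+1.\label{form3}
\end{align}
The first is obtained by adding $1$ to both sides of \eqref{ec1}, the second by inverting both sides of the first, and the third by inverting both sides of \eqref{ec1}.

\section{The genus of the tower $\HH$}\label{genus}

Unless stated otherwise, in this section $k=\f_4=\{0,1,\alpha,\alpha+1\}$, where $h(\alpha)=0$. Let $L=\f_4((t))$, let $\mm=t\,\f_4[[t]]$, and set
\[
V=\{w^4+w:\ w\in L\}.
\]
The map $w\mapsto w^4+w$ is $\f_4$-linear, and it sends $m+m^4+m^{16}+\cdots$ to $m$ for each $m\in\mm$. Thus \emph{$V$ is an $\f_4$-vector space containing $\mm$}. Note also that
\begin{equation}\label{roots}
h(w^2+w+\alpha)=h(w^2+w+\alpha+1)=w^4+w.
\end{equation}

For $x\in L\setminus\f_4$, let $\bar x\in\f_4\cup\{\infty\}$ be the value of $x$ at $t=0$, and define
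\[
\rho(x)=
\begin{cases}
h(x)&\text{if }\bar x=\infty,\\
h\big(1/(x+\bar x)\big)&\text{if }\bar x\in\{0,1\},\\
1/h(x)&\text{if }\bar x\in\{\alpha,\alpha+1\}.
\end{cases}
\]

\begin{lem}\label{key}
Let $x\in L\setminus\f_4$ satisfy $\rho(x)\in V$, and let $y$ be a solution of \eqref{ec1} in an algebraic closure of $L$. Then $y\in L\setminus\f_4$ and $\rho(y)\in V$.
\end{lem}

\begin{proof}
Since $x$ is transcendental over $\f_4$, so is $y$. There are three cases.

\emph{Case $\bar x\in\{0,\infty\}$.} Here $f(x)\in\mm$, so Hensel's lemma gives $y\in L$ and $\bar y\in\{0,1\}$. Let $u$ be whichever of $x$ and $1/x$ has a pole, so that $\rho(x)=h(u)$. Modulo $\mm$, the left side of \eqref{form3} is $1/(y+\bar y)+1$ and the right side is $u+1$. Hence $1/(y+\bar y)=u+m$ with $m\in\mm$, and
\[
\rho(y)=h(u+m)=\rho(x)+m^2+m\in V.
\]

\emph{Case $\bar x=1$.} Here $f(x)\in1+\mm$, so Hensel's lemma gives $y\in L$ and $\bar y\in\{\alpha,\alpha+1\}$. Equation \eqref{form2} then reads $\rho(y)=\rho(x)$.

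\emph{Case $\bar x=\beta\in\{\alpha,\alpha+1\}$.} Since $(x+1)^2=\beta+(x+\beta)^2$ and $h(x)=(x+\beta)(x+\beta+1)$, equation \eqref{form1} becomes
\begin{equation}\label{twist}
h(y)=\frac{\beta}{h(x)}+\frac{x+\beta}{x+\beta+1}.
\end{equation}
The first summand is $\beta\rho(x)$ and the second lies in $\mm$, so $h(y)\in V$. Write $h(y)=w^4+w$ with $w\in L$. By \eqref{roots}, both roots of $h(T)=w^4+w$ lie in $L$, so $y\in L$. As $f(x)$ has a pole, $\bar y=\infty$, and therefore $\rho(y)=h(y)\in V$.
\end{proof}

For $a\in\f_4\cup\{\infty\}$ let $P_a$ be the place of $F_0$ at which $x_0$ takes the value $a$. Put $q_a=2$ for $a\in\{0,1,\infty\}$ and $q_a=4$ for $a\in\{\alpha,\alpha+1\}$. To apply the lemma we only have to choose $L$ so that $\rho(x_0)\in V$.

\begin{propo}\label{local}
Every place $Q$ of $F_i$ lying over $P_a$ is rational, and
\[
e(Q|P_a)\le q_a,\qquad d(Q|P_a)=2\big(e(Q|P_a)-1\big).
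\]
\end{propo}

\begin{proof}
Write $q=q_a$ and let $K$ be the completion of $F_0$ at $P_a$. Let $L=K(w)$, where
\[
w^q+w=u:=
\begin{cases}
x_0+\alpha&\text{if }a=\infty,\\
1/(x_0+a)+\alpha&\text{if }a\in\{0,1\},\\
1/h(x_0)&\text{if }a\in\{\alpha,\alpha+1\}.
\end{cases}
\]
In each case $\pi=1/u$ is a prime element of $K$, and $t=1/w$ is a root of the Eisenstein polynomial $T^q+\pi T^{q-1}+\pi$. By (B), the extension $L/K$ is totally ramified of degree $q$, we have $L=\f_4((t))$, and
\[
d(L/K)=v_L(\pi t^{q-2})=2(q-1).
\]
In $L$ we have $\bar x_0=a$ and $\rho(x_0)=w^4+w\in V$. For $q=4$ this is the definition of $w$, and for $q=2$ it follows from \eqref{roots}, because $\rho(x_0)=h(u+\alpha)$.

Let $M=K(x_1,\dots,x_i)$ be the completion of $F_i$ at $Q$, embedded over $K$ in an algebraic closure of $L$. Applying Lemma \ref{key} to $x_0,\dots,x_{i-1}$ in turn, we get
\[
K\subseteq M\subseteq L.
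\]
Hence $Q$ is rational and $e(Q|P_a)\le q$. The formula for $d(Q|P_a)$ is clear if $M=K$ or $M=L$. Otherwise $q=4$, and $L/M$ and $M/K$ are wildly ramified quadratic extensions. Their different exponents are at least $2$ and satisfy $d(L/M)+2\,d(M/K)=6$, so $d(M/K)=2$.
\end{proof}

The ramification indices of the places of $F_i$ over $P_a$ therefore add up to $2^i$, and there are at least $2^i/q_a$ such places. As $a$ varies, these are exactly the rational places of $F_i$. Thus, over $\f_4$,
\begin{equation}\label{count}
N(F_i)\ \ge\ 2^i\Big(\frac12+\frac12+\frac12+\frac14+\frac14\Big)=2^{i+1}.
\end{equation}

\begin{teo}\label{finitegenus}
For every $s\ge1$, the sequence $\HH$ is a weakly ramified tower over $\f_{2^s}$, and $g(F_i)\le2^{i+1}+1$ for all $i$. In particular $\gamma(\HH)\le2$.
\end{teo}

\begin{proof}
By Lemma \ref{degree} and (C) we may take $k=\f_4$. Put $\Sigma=\f_4\cup\{\infty\}$, and let $Q$ be a place of $F_i$ which is ramified over $F_0$. By (A), it is a pole of $f(x_j)$ for some $j<i$, so $x_j(Q)\in\Sigma$. Now $T^2+T$ maps $\Sigma$ into $\{0,1,\infty\}$, and over an algebraic closure of $\f_4$ we have
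\[
f^{-1}(0)=\{0,\infty\},\qquad f^{-1}(1)=\{1\},\qquad f^{-1}(\infty)=\{\alpha,\alpha+1\}.
\]
So $x_{l+1}(Q)\in\Sigma$ implies $x_l(Q)\in\Sigma$, and we conclude that $x_0(Q)\in\Sigma$.

Thus only the five places $P_a$ can ramify in $F_i$, and Proposition \ref{local} gives $d=2(e-1)$ everywhere. The Hurwitz formula now reads
\[
2g(F_i)-2=-2\cdot2^i+\sum_{a\in\Sigma}\ \sum_{Q|P_a}2\big(e(Q|P_a)-1\big)
=-2\cdot2^i+2\big(5\cdot2^i-N(F_i)\big).
\]
By \eqref{count},
\[
g(F_i)=2^{i+2}+1-N(F_i)\le2^{i+1}+1.
\]
Finally, $g(F_i)\to\infty$ by \eqref{count} and the Hasse-Weil bound $N(F_i)\le5+4g(F_i)$.
\end{proof}

\section{The splitting rate of the tower $\HH$}\label{splitting}

We return to an arbitrary constant field $k=\f_{2^s}$.

\subsection{The odd case}
The following statement, and the idea of its proof, are those of \cite[Lemma 4.1, Theorem 4.2]{CNT16}.

\begin{teo}\label{odd}
Let $s$ be odd and let $S=\{b\in k:\tr(f(b))=0\}$. Then
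\[
N(F_i)=2(|S|+1)\qquad\text{for all }i\ge1.
\]
In particular $\nu(\HH)=\lambda(\HH)=0$.
\end{teo}

\begin{proof}
As $s$ is odd, $\tr(1)=1$ and $h$ has no root in $k$. So $f$ maps $k\cup\{\infty\}$ into $k$, with $f(\infty)=0$, and (A) applies to every rational place in every step of the tower. It gives $N(F_1)=2(|S|+1)$. It also shows that, for $i\ge1$, the rational places of $F_i$ fall into pairs $Q,Q'$ with $x_i(Q)=\theta$ and $x_i(Q')=\theta+1$ for some $\theta\in k$.

Fix such a pair and put $u=1/(x_{i-1}+1)$. By \eqref{form2}, the function $h(u)=1/h(x_i)$ has no pole at $Q$, so $c=u(Q)$ lies in $k$. Then
\[
f(\theta)+f(\theta+1)=\frac1{h(\theta)}=c^2+c+1
\]
has trace $1$. By (A), one of $Q,Q'$ has two rational places of $F_{i+1}$ over it and the other has none. Hence $N(F_{i+1})=N(F_i)$.
\end{proof}

\subsection{The even case}
The rational places needed here have already been counted in \eqref{count}.

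\begin{teo}\label{even}
If $s$ is even, then $\nu(\HH)\ge2$ and $\lambda(\HH)\ge1$. Over $\f_4$ the tower $\HH$ is optimal, with $\nu(\HH)=\gamma(\HH)=2$.
\end{teo}

\begin{proof}
Since $\f_4\subseteq k$, inequality \eqref{count} holds over $k$ by (C). Together with Theorem \ref{finitegenus} this gives $\nu(\HH)\ge2\ge\gamma(\HH)$. Over $\f_4$ the Drinfeld-Vl\u adu\c t bound says that $\nu(\HH)\le\gamma(\HH)$, so both inequalities are equalities.
\end{proof}

Theorems \ref{odd} and \ref{even} together answer the question of \cite{BGS06}.

\begin{cor}
The tower $\HH$ is asymptotically good over $\f_{2^s}$ if and only if $s$ is even.
\end{cor}

\begin{remark}
The proof did not need to exhibit a completely splitting place, but those found in \cite[Theorem 4.13]{CNT16} are easily recovered. Let $k=\f_4$ and let $Q$ be a place of $F_2$ over $P_1$. Put $u=1/(x_0+1)$ and $\beta=x_1(Q)\in\{\alpha,\alpha+1\}$. The identities \eqref{twist} and \eqref{form2} give $h(x_2)\equiv\beta h(u)$ modulo $Q$, so $z=x_2+\beta^2u$ satisfies
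\[
z^2+z\equiv u+\beta+1\pmod Q.
\]
Hence the pole of $u$ at $Q$ has even order, that is, $e(Q|P_1)$ is even. By Proposition \ref{local}, every place of $F_i$ over $Q$ is rational and has ramification index at most $2$ over $P_1$. So $Q$ splits completely in $F_i$ for all $i\ge2$.
\end{remark}

\begin{thebibliography}{CNT2}

\bibitem[BGS]{BGS06}
P. Beelen, A. Garcia and H. Stichtenoth, {\em Towards a classification of recursive towers of function fields over finite fields}, Finite Fields Appl. 12 (2006), 56--77.

\bibitem[BeGS]{BeGS}
J. Bezerra, A. Garcia and H. Stichtenoth, {\em An explicit tower of function fields over cubic finite fields and Zink's lower bound}, J. Reine Angew. Math. 589 (2005), 159--199.

\bibitem[CNT1]{CNT16}
M. Chara, H. Navarro and R. Toledano, {\em A problem of Beelen, Garcia and Stichtenoth on an Artin-Schreier tower in characteristic two}, preprint, arXiv:1611.07458 (2016).

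\bibitem[CNT2]{CNT18}
M. Chara, H. Navarro and R. Toledano, {\em A problem of Beelen, Garcia and Stichtenoth on an Artin-Schreier tower in characteristic two}, Acta Arith. 182 (2018), 311--330.

\bibitem[GV]{GV}
G. van der Geer and M. van der Vlugt, {\em An asymptotically good tower of curves over the field with eight elements}, Bull. London Math. Soc. 34 (2002), 291--300.

\bibitem[Se]{serre}
J.-P. Serre, {\em Local fields}, GTM 67, Springer, New York, 1979.

\bibitem[St]{stichbook}
H. Stichtenoth, {\em Algebraic function fields and codes}, GTM 254, Springer, Berlin, 2nd edition, 2009.

\end{thebibliography}
\end{document}
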